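\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pu}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Generalized Harnack inequality without monotonicity]{Generalized Harnack inequality for semilinear elliptic equations without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Julin proved a Harnack inequality in integral form for nonnegative solutions of
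\[
\diver(A(x)Du)=f(u)
\]
with $f\ge0$ nondecreasing, and suggested that the monotonicity might be unnecessary. We settle this question. The inequality holds for every $f\geq 0$, with a constant independent of $f$, if $A$ is Dini continuous, if $u$ is a local minimizer, or if the operator is in nondivergence form with measurable coefficients. For measurable $A$ in divergence form it holds under a reverse H\"older condition on $f$ with exponent $\infty$. It fails, together with the strong minimum principle of V\'azquez, if this exponent is replaced by any finite one.
\end{abstract}

\maketitle

\section{Introduction}

We consider nonnegative solutions of
\begin{equation}\label{pde}
Lu:=\diver(A(x)Du)=f(u)
\end{equation}
in the ball $B_2\subset\R^n$, $n\ge2$. Here $A$ is a measurable symmetric matrix with eigenvalues in $[\lambda,\Lambda]$, where $0<\lambda\le\Lambda$, and $f:[0,\infty)\to[0,\infty)$ is a locally bounded Borel function. We write
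\[
F(t)=\int_0^tf(s)\,ds,\qquad m=\inf_{B_1}u,\qquad M=\sup_{B_1}u .
\]
For \emph{nondecreasing} $f$, Julin \cite{Julin} proved that
\begin{equation}\label{harnack}
\int_m^M\frac{dt}{\sqrt{F(t)}+t}\le C
\end{equation}
with $C=C(n,\lambda,\Lambda)$. This estimate contains Moser's Harnack inequality, it quantifies the strong minimum principle of V\'azquez and Pucci--Serrin \cite{Vaz,PS2000}, and it is tied to the Keller--Osserman condition \cite{Keller,Oss}. He showed that the sign of $f$ is essential, and left open whether the monotonicity is. The question is natural, since \eqref{harnack} involves only $F$, which is monotone in any case.

Our aim is to answer this question. We begin with the positive results.

\begin{theorem}\label{thm1}
Let $u\in W^{1,2}(B_2)$ be a nonnegative solution of \eqref{pde}. Assume that one of the following holds.
\begin{itemize}
\item[(i)] There is $K\ge1$ such that $t\,\sup_{[0,t]}f\le K\,F(Kt)$ for every $t>0$.
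\item[(ii)] The solution $u$ is a local minimizer of $\int\frac12\la A(x)Dv,Dv\ra+F(v)\,dx$ among nonnegative functions.
\item[(iii)] $|A(x)-A(y)|\le\omega(|x-y|)$, where $\omega$ is nondecreasing and $\int_0^1\omega(r)\frac{dr}{r}<\infty$.
\end{itemize}
Then \eqref{harnack} holds. The constant depends only on $n,\lambda,\Lambda$, on $K$ in case \textup{(i)}, and on $\omega$ in case \textup{(iii)}.
\end{theorem}

If $f$ is nondecreasing, then (i) holds with $K=2$, and (ii) holds by convexity. So each of these two cases contains the theorem of \cite{Julin}. Condition (i) allows $f$ to oscillate and to vanish on intervals, as $t^2(\sin\frac1t)_+$ and $e^t(\sin t)_+$ do. In (ii) and (iii) the function $f$ is arbitrary.

In nondivergence form neither $f$ nor the coefficients need any structure. We denote by $\Pu^\pm$ the Pucci operators with constants $\lambda,\Lambda$.

\begin{theorem}\label{thm2}
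Let $f\ge0$ be continuous and let $u\in C(B_2)$ be a nonnegative viscosity solution of
\begin{equation}\label{pucci}
\Pu^-(D^2u)\le f(u)\le\Pu^+(D^2u).
\end{equation}
Then \eqref{harnack} holds with $C=C(n,\lambda,\Lambda)$.
\end{theorem}

In divergence form, however, the answer to Julin's question is negative in every dimension $n\geq2$.

\begin{theorem}\label{thm3}
Let $1\le q<\infty$. There are a measurable symmetric $A$ with eigenvalues in $[\frac1{4q},4q]$ and a continuous $f$ with
\[
f(t)\ge t\qquad\text{and}\qquad\Bigl(\frac1t\int_0^tf(s)^q\,ds\Bigr)^{1/q}\le2t\qquad\text{for all }t>0,
\]
such that \eqref{pde} has a nonnegative solution $u\not\equiv0$ in $B_2$ which vanishes in a half ball.
\end{theorem}

Here $t^2/2\le F(t)\le2t^2$. Thus V\'azquez's condition $\int_0 F^{-1/2}dt=\infty$ holds and the strong minimum principle fails. After rescaling a small ball centred on $\partial\{u>0\}\cap B_2$ we get $m=0<M$, and the integral in \eqref{harnack} is infinite. Moreover $(\frac1t\int_0^tf^q)^{1/q}\le4F(t)/t$, and this property survives the rescaling. Therefore the supremum in (i) cannot be replaced by an $L^q$ average for any $q<\infty$.

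The failure is not caused by a large ellipticity ratio, and continuity of $A$ does not prevent it.

\begin{theorem}\label{thm4}
Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(r)^2\frac{dr}r=\infty$, and let $0<\eps<1/2$. There are a smooth symmetric $A$ with $|A-I|\le\eps$ and $|A(x)-A(y)|\le\omega(|x-y|)$, a continuous $f\ge0$ with $F\le\eps^2$, and a nonnegative solution of \eqref{pde} in $B_2$ with $m=0$ and $M\ge1/4$. In particular the integral in \eqref{harnack} is at least $\log\frac1{4\eps}$.
\end{theorem}

So for $\omega(r)\simeq|\log r|^{-\alpha}$ the inequality holds uniformly in $f$ when $\alpha>1$, and does not when $\alpha\le1/2$. We do not decide what happens between the Dini condition and the square Dini condition.

Let us compare these results with earlier work. Pucci and Serrin \cite{PS2001} proved a related Harnack inequality in the plane for operators independent of $x$. Guti\'errez and Mohammed \cite{GM} recently extended \eqref{harnack} to Carnot groups, keeping the monotonicity of $f$. The qualitative strong minimum principle is known without monotonicity for weighted $(p,q)$-Laplacians \cite{PR}, and for rough operators under the pointwise bound $f(t)\le Ct\log^2t$ near zero \cite{SS}. See also \cite{Ag} for nondivergence operators and monotone $f$. Case (ii) is related to the work of dos Prazeres and Teixeira \cite{PT}, who proved linear growth from the free boundary for minimizers of cavity problems with measurable coefficients. Theorem \ref{thm4} shows that such bounds fail for general solutions. As far as we know, Theorem \ref{thm2} is new also for monotone $f$.

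We now describe the proof. The length scale of the equation at the level $t$ is
\[
\rho(t)=\frac{t}{\sqrt{F(t)}}\in(0,\infty].
\]
We use two local facts. The first is that positivity spreads as for a linear equation in balls of radius less than $c\rho(t)$. Only this fact needs one of (i)--(iii). The second replaces the Keller--Osserman estimate, which is false pointwise without monotonicity because $u$ may be a constant at which $f$ vanishes. It says that if $u\le s$ in a ball and $u$ exceeds $t$ nearby, then $u$ must grow with slope at least $c\sqrt{F(t)-F(s)}$.

As in \cite{Julin}, we then follow the radii at which the maximum of $u$ doubles. In place of the differential inequalities for the distribution function used there, we work with the radius of the largest ball contained in $\{u\ge t\}$, and we group the levels into blocks on which $F$ doubles. This part of the argument does not use the equation, and so it treats all cases at once.

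Section 2 collects the linear theory. The two local facts are proved in Sections 3 and 4, Theorems \ref{thm1} and \ref{thm2} in Section 5, and Theorems \ref{thm3} and \ref{thm4} in Section 6.

\section{Preliminaries}

We write $B(x,r)$ for an open ball and $B_r=B(0,r)$. A solution of \eqref{pde} is a function $u\in W^{1,2}$ with $f(u)\in L^1_{loc}$ which satisfies the equation in the sense of distributions. Since $Lu\ge0$, a nonnegative solution is locally bounded. Then so is $f(u)$, and $u$ is continuous.

The function $u(x_0+rx)/t$ solves an equation of the same type, with $F(s)$ replaced by $r^2F(ts)/t^2$. This scaling preserves (i) and (ii), and it preserves (iii) when $r\le1$. We will often use that
\begin{equation}\label{rho}
\rho(t)\le(t/s)\,\rho(s)\qquad\text{for }0<s\le t .
\end{equation}

If $v\ge0$ is continuous and $Lv\ge0$ or $\Pu^+(D^2v)\ge0$ in $B(x,r)$, then by \cite[Theorem 8.17]{GT} and \cite[Theorem 4.8]{CC}
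\begin{equation}\label{locmax}
v(x)^2\le Cr^{-n}\int_{B(x,r)}v^2\,dy .
\end{equation}

We need two weak Harnack inequalities. The first is due to Di Benedetto and Trudinger \cite{DT}; see also \cite[Chapter 7]{Giusti}.

\begin{lemma}\label{lemDT}
Let $v\in W^{1,2}(B_4)$ be nonnegative. Assume that for all $k>0$ and all balls $B(y,r)\Subset B(y,R)\subset B_4$
\begin{equation}\label{DG}
\int_{B(y,r)}|D(k-v)_+|^2dx\le\frac H{(R-r)^2}\int_{B(y,R)}(k-v)_+^2dx+H\gamma^2\,|\{v<k\}\cap B(y,R)| .
\end{equation}
Then $|\{v>\tau\}\cap B_2|\le C\tau^{-p}(\inf_{B_2}v+\gamma)^p$ for all $\tau>0$, where $C,p>0$ depend on $n$ and $H$.
\end{lemma}

The second is a rescaled form of the $L^\eps$ estimate of Imbert and Silvestre \cite[Theorem 5.1]{IS}.

\begin{lemma}\label{lemIS}
Let $v\in C(B_{2r})$ be nonnegative and $\gamma>0$. Assume that $\Pu^-(D^2\vphi(x))\le0$ whenever $\vphi\in C^2$ touches $v$ from below at $x$ and $|D\vphi(x)|\ge\gamma$. Then $|\{v>\tau\}\cap B_r|\le Cr^n\tau^{-p}(\inf_{B_r}v+r\gamma)^p$ for all $\tau>0$, where $C,p>0$ depend on $n,\lambda,\Lambda$.
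\end{lemma}

Under (iii), weak solutions of $Lv=\diver g$ with H\"older continuous $g$ are $C^1$. When $g=0$, the size and the modulus of continuity of $Dv$ on compact subsets are controlled by $n,\lambda,\Lambda,\omega$ and $\|Dv\|_{L^2}$; see \cite[Theorem 1.5]{DK} and its proof. In particular, solutions of \eqref{pde} are $C^1$. We also obtain harmonic coordinates. Their use for passing to nondivergence form is well known, see e.g.\ \cite{OZ}.

\begin{lemma}\label{lemY}
Assume \textup{(iii)}. There is $r_0=r_0(n,\lambda,\Lambda,\omega)\in(0,1]$ with the following property. If a ball $B(x,6r)\subset B_2$ with $r\le r_0$ is rescaled to $B_6$, then the rescaled operator admits $Y\in C^1(B_5;\R^n)$ with $LY_i=0$, $Y(0)=0$ and $|DY-I|\le1/20$.
\end{lemma}

\begin{proof}
Solve $LY_i=0$ in $B_6$ with boundary values $x_i$. Testing with $Y_i-x_i$ gives $\|DY-I\|_{L^2(B_6)}\le C\omega(12r_0)$. On $\bar B_5$ the function $DY$ has a modulus of continuity independent of $r$. Hence $|DY-I|\le1/20$ there when $r_0$ is small. Finally subtract $Y(0)$.
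\end{proof}

In all cases other than (iii) we set $r_0=1$.

\section{Estimates for supersolutions}

In this section and the next, $u$ is as in Theorem \ref{thm1} or Theorem \ref{thm2}, and constants may depend on the data listed there.

\begin{proposition}\label{spread}
For every $\theta\in(0,1)$ there is $\kappa>0$ with the following property. If $B(x,6r)\subset B_2$, $t>0$, $r\le\min\{r_0,\kappa\rho(t)\}$ and $|\{u\ge t\}\cap B(x,r)|\ge\theta|B_r|$, then $u\ge\kappa t$ in $B(x,2r)$.
\end{proposition}

\begin{proof}
After scaling we have $x=0$, $r=t=1$ and $F(1)\le\kappa^2$. In each case we find a function $v$ with $0\le v\le u$ and
\begin{equation}\label{goal}
\theta\le C\bigl(\inf_{B_2}v+\kappa\bigr)^p,
\end{equation}
where $C$ and $p$ do not depend on $\kappa$. This proves the claim when $\kappa$ is small.

\emph{Case} (i). Let $v=\min\{u,1/K\}$. For $k\le1/K$ we have $f(u)(k-u)_+\le KF(Kk)\le K\kappa^2$. Testing the equation with $(k-u)_+\zeta^2$, where $\zeta$ is a cut-off function, gives \eqref{DG} with $\gamma=\kappa$. For $k>1/K$ the left side of \eqref{DG} is the same as for $k=1/K$ and the right side is larger. Lemma \ref{lemDT} with $\tau=1/(2K)$ gives \eqref{goal}.

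\emph{Case} (ii). Let $v=\min\{u,1\}$, $k\le1$ and $E=\{u<k\}\cap B(y,R)$. We compare $u$ with $u+\zeta(k-u)_+$, where $\zeta$ is a cut-off function between $B(y,r)$ and $B(y,R)$. The competitor is at most $k$ on $E$, and so
\[
\lambda\int_E|Du|^2dx\le2\Lambda\int_E\Bigl((1-\zeta)^2|Du|^2+(k-u)^2|D\zeta|^2\Bigr)dx+2\kappa^2|E| .
\]
Hole filling and the iteration lemma \cite[Lemma 6.1]{Giusti} give \eqref{DG} with $\gamma=\kappa$. We conclude as before.

\emph{The equation} \eqref{pucci}. Extend $f$ by $f(0)$ to negative values and put
\[
\phi(s)=\int_0^se^{-F(\tau)/\kappa^2}d\tau,\qquad v=\phi(\min\{u,1\}),\qquad\gamma=\kappa/\sqrt\lambda .
\]
Then $\phi''=-\kappa^{-2}f\phi'$, and $1/e\le\phi'\le1$ on $[0,1]$. In particular $v\le u$, and $v\ge1/e$ on $\{u\ge1\}$.

Let $\vphi$ touch $v$ from below at $x$, with $|D\vphi(x)|\ge\gamma$. Then $x$ is not a maximum point of $v$, so $u(x)<1$. The function $\xi=\phi^{-1}(\vphi)$ touches $u$ from below at $x$, and $|D\xi(x)|\ge\gamma$. Hence at $x$
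\[
\Pu^-(D^2\vphi)\le\phi'(u)\Pu^-(D^2\xi)+\lambda\phi''(u)|D\xi|^2\le\phi'(u)f(u)\bigl(1-\lambda\kappa^{-2}|D\xi|^2\bigr)\le0 .
\]
Lemma \ref{lemIS} with $r=2$ and $\tau=1/3$ gives \eqref{goal}.

\emph{Case} (iii). Take the same $\phi$, $v$ and $\gamma$. Since $u\in C^1$, the set $U=\{u<1,\ |Dv|>\gamma\}$ is open. As $\phi'$ is locally Lipschitz, the chain rule gives
\[
Lv=\phi'(u)f(u)\bigl(1-\kappa^{-2}\la ADu,Du\ra\bigr)\le0\qquad\text{weakly in }U .
\]
The map $Y$ of Lemma \ref{lemY} is a diffeomorphism of $B_5$ onto its image, with $B_{4.4}\subset Y(B_5)$ and $Y(B_2)\subset B_{2.2}$. Let $\vphi$ touch $\tilde v=v\circ Y^{-1}$ from below at $Y(x)$, with $|D\vphi(Y(x))|\ge2\gamma$. Then $x\in U$. Since $LY_i=0$, we have weakly
\[
L(\vphi\circ Y)=\sum_{i,j}\la ADY_i,DY_j\ra\,\partial_{ij}\vphi(Y),
\]
and the continuous matrix $(\la ADY_i,DY_j\ra)$ has eigenvalues in $[\lambda/2,2\Lambda]$. If the right side were positive at $x$, then near $x$ the function $v-\vphi\circ Y$ would be a nonnegative strict supersolution vanishing at $x$. The strong minimum principle for $L$ excludes this. Thus $\tilde v$ satisfies the hypothesis of Lemma \ref{lemIS} with $r=2.2$ and with $\lambda/2,2\Lambda,2\gamma$ in place of $\lambda,\Lambda,\gamma$. This gives \eqref{goal}.
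\end{proof}

We will use the proposition only through the following consequence.

\begin{corollary}\label{corP1}
There is $\kappa>0$ such that the following holds for balls $B(x,6r)\subset B_2$ with $r\le r_0$.
\begin{itemize}
\item[(P1)] Let $t>0$ and $r\le\kappa\rho(t)$. If $u\ge t$ in $B(x,r)$, or if $u(x)=t$ and $u\le2t$ in $B(x,r)$, then $u\ge\kappa t$ in $B(x,2r)$.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases $|\{u\ge t/2\}\cap B(x,r)|\ge\theta|B_r|$ with $\theta=\theta(n,\lambda,\Lambda)>0$. In the second case this follows from \eqref{locmax} applied to $(u-t/2)_+$. Since $\rho(t/2)\ge\rho(t)/2$, we may apply Proposition \ref{spread} at the level $t/2$.
\end{proof}

\section{Estimates for subsolutions}

The next estimate uses only that $u$ is a nonnegative subsolution. None of (i)--(iii) is needed. In divergence form the proof combines De Giorgi's iteration with the device of Modica and Mortola \cite{MM}.

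\begin{proposition}\label{propP2}
There is $\kappa=\kappa(n,\lambda,\Lambda)>0$ such that the following holds for balls $B(x,4r)\subset B_2$.
\begin{itemize}
\item[(P2)] Let $0\le s<t$ and $0<T\le\kappa r\sqrt{F(t)-F(s)}$. If $u\le s$ in $B(x,r)$ and $u\le T$ in $B(x,4r)$, then $u\le t$ in $B(x,2r)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $x=0$ and $r=1$. Put $d=F(t)-F(s)>0$.

\emph{Divergence form.} Choose $s=\tau_0<\tau_1<\dots<t$ with $F(\tau_i)=F(t)-2^{-i}d$, and set
\[
d_i=2^{-i-1}d,\qquad r_i=2+2^{-i},\qquad V_i=|\{u>\tau_i\}\cap B_{r_i}| .
\]
Fix $i$. Let $g'=f\chi_{(\tau_i,\tau_{i+1})}$ and $g(\tau)=\int_0^\tau g'$. Then $g$ is Lipschitz, $g=0$ below $\tau_i$, and $g=d_i$ above $\tau_{i+1}$. Let $\zeta$ be a cut-off function between $B_{r_{i+1}}$ and $B_{r'}$, where $r'=(r_i+r_{i+1})/2$. Since $Lu\ge0$, the Caccioppoli inequality gives $\int_{B_{r'}}|D(u-\tau_i)_+|^2dx\le C4^iT^2V_i$. Testing the equation with $g(u)\zeta$ and using H\"older's inequality, we get
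\[
\int_{B_{r_{i+1}}}\Bigl(\lambda g'(u)|Du|^2+f(u)g(u)\Bigr)dx\le\Lambda d_i\int_{\{u>\tau_i\}}|Du||D\zeta|\,dx\le C4^id_iTV_i .
\]
Since $f\ge g'$, the integrand on the left is at least
\[
2\sqrt\lambda\,g'(u)g(u)^{1/2}|Du|=\tfrac43\sqrt\lambda\,\bigl|D\bigl(g(u)^{3/2}\bigr)\bigr| .
\]
The function $g(u)^{3/2}$ vanishes in $B_1$ and equals $d_i^{3/2}$ on $\{u>\tau_{i+1}\}$. The Sobolev--Poincar\'e inequality in $W^{1,1}(B_{r_{i+1}})$ therefore yields $d_i^{3/2}V_{i+1}^{(n-1)/n}\le C4^id_iTV_i$. Using $T\le\kappa\sqrt d$ we obtain
\[
V_{i+1}\le(C\kappa\,8^iV_i)^{\frac n{n-1}} .
\]
As $V_0\le|B_3|$, it follows from \cite[Lemma 7.1]{Giusti} that $V_i\to0$ if $\kappa$ is small. Hence $u\le t$ in $B_2$.

\emph{Nondivergence form.} Let $h(x)=a(1-|x|^{-\alpha})$, where $\alpha=n\Lambda/\lambda$ and $a>0$ is given by $\Lambda a^2\alpha^2=2$. For $|x|\ge1$ we have $\Pu^+(D^2h)<0$ and $\Lambda|Dh|^2\le2$. Let $h_2<h_3$ be the values of $h$ on $\partial B_2$ and $\partial B_3$.

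Choose a continuous $\tilde f$ with compact support in $(s,t)$, $0\le\tilde f\le f$ and $\int\tilde f\ge d/2$. Let $\tilde F(\tau)=\int_{-\infty}^\tau\tilde f$, and for $\delta>0$ put
\[
\phi(\tau)=\int_s^\tau\frac{d\sigma}{\sqrt{\delta^2+\tilde F(\sigma)}} .
\]
Since $\tilde F=0$ near $s$, the number $\phi(t)$ takes every positive value as $\delta$ varies. We fix $\delta$ so that $\phi(t)=h_2$. Then $\phi(u)\le0=h$ on $\partial B_1$. On $\partial B_3$ we have
\[
\phi(u)\le h_2+T\sqrt{2/d}\le h_2+\sqrt2\,\kappa\le h_3
\]
if $\kappa$ is small.

Suppose that $\phi(u)-h$ has a positive maximum $c$ over $\bar B_3\setminus B_1$, attained at an interior point $x$. The inverse $\psi=\phi^{-1}$ is $C^2$, with $\psi'>0$ and $\psi''=\tilde f(\psi)/2$, and $\psi(h+c)$ touches $u$ from above at $x$. Hence at $x$
\[
f(u)\le\psi'(h+c)\,\Pu^+(D^2h)+\tfrac12\Lambda\tilde f(u)|Dh|^2<f(u),
\]
which is impossible. Thus $\phi(u)\le h\le\phi(t)$ in $B_2\setminus B_1$, and the claim follows.
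\end{proof}

\section{Proof of the Main Theorems}

Both theorems follow from a statement about continuous functions.

\begin{proposition}\label{abstract}
Let $F:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and let $0<\kappa\le1/2$. Suppose that $u\in C(B_8)$ is nonnegative and satisfies \textup{(P1)} whenever $B(x,6r)\subset B_8$ and \textup{(P2)} whenever $B(x,4r)\subset B_8$. Write $M_R=\max_{\bar B_R}u$. Then
\[
I:=\int_{u(0)}^{M_1}\frac{dt}{\sqrt{F(t)}+t}\le C(\kappa).
\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\kappa$. Applying (P1) and (P2) to all balls of radius $r$ inside a ball of radius $R\ge r$, we obtain the following two rules.
\begin{itemize}
\item[(P1$'$)] If $u\ge t$ in $B(y,R)$, $r\le\min\{R,\kappa\rho(t)\}$ and $B(y,R+5r)\subset B_8$, then $u\ge\kappa t$ in $B(y,R+r)$.
\item[(P2$'$)] If $u\le s$ in $B_R$, $r\le R$, $u\le T$ in $B_{R+3r}\subset B_8$ and $0<T\le\kappa r\sqrt{F(t)-F(s)}$, then $u\le t$ in $B_{R+r}$.
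\end{itemize}

\emph{Step 1: choice of scale.} We show that it suffices to bound $I$ under the extra assumption
\begin{equation}\label{extra}
F(M_{1/2})\le M_1^2,\qquad M_1>0 .
\end{equation}
Suppose $I>3$, and choose $t_*\in(u(0),M_1)$ so that the integral over $(t_*,M_1)$ equals $3$. Consider the finitely many radii $r=2^{-i}$, $i\ge0$, for which $M_r\ge t_*$. The corresponding intervals $[M_{r/2},M_r]$ cover $[t_*,M_1]$. If $M_r<r\sqrt{F(M_{r/2})}$ for all these radii, then the integral over each interval is at most $r$, and we get $3\le2$. So one of these radii satisfies $r^2F(M_{r/2})\le M_r^2$. The pair $u(r\,\cdot)$, $r^2F$ satisfies (P1), (P2) and \eqref{extra}, and its integral is at least $\int_{u(0)}^{t_*}(\sqrt{F(t)}+t)^{-1}dt$. A bound for it gives a bound for $I$. From now on we assume \eqref{extra}.

\emph{Step 2: balls in the superlevel sets.} Let $0<\eps<\kappa/4$, to be fixed at the end. We claim that if $u\ge t>u(0)$ in $B(y,\eps)$ for some $|y|\le2$, then
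\begin{equation}\label{oneball}
\int_{u(0)}^t\frac{ds}{\sqrt{F(s)}+s}\le\frac C\eps .
\end{equation}
Put $\tau_i=\kappa^it$, $\ell_0=\eps$ and $\ell_{i+1}=\ell_i+\min\{\eps,\kappa\rho(\tau_i)\}$. Suppose that $u\ge\tau_i>u(0)$ in $B(y,\ell_i)$. Then this ball misses the origin, so $\ell_i\le2$, and (P1$'$) gives $u\ge\tau_{i+1}$ in $B(y,\ell_{i+1})$. By induction,
\[
\sum_{\tau_i>u(0)}\min\{\eps,\kappa\rho(\tau_i)\}\le2 .
\]
The integral over $(\tau_i,\tau_{i-1})$ is at most $\kappa^{-1}\min\{1,\rho(\tau_i)\}$. If there is a last $\tau_i>u(0)$, the integral over $(u(0),\tau_i)$ is at most $\log(1/\kappa)$. This proves \eqref{oneball}.

For $k\in\Z$ let $t_k=2^kM_1$. Let $w_k$ be the largest $r\in[0,1]$ such that $u\ge t_k$ in $B(y,r)$ for some $|y|\le2$. This sequence is nonincreasing. Let $j$ be the least integer with $2^{-j}\le\kappa$. If $w_{-2j}\ge\eps$, then \eqref{oneball} gives $I\le C/\eps+2j\log2$ and we are done. We therefore assume
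\[
w_{-2j}<\eps
\]
and derive a contradiction for a suitable $\eps=\eps(\kappa)$.

By (P1$'$) we have $w_{k-j}-w_k\ge\min\{w_k,\kappa\rho(t_k)\}$ for $k\ge-j$. The sum of the left sides is at most $j\eps$. Together with \eqref{rho} this gives
\begin{equation}\label{sum}
\sum_{k\ge0}a_k\le j2^j\eps,\qquad\text{where }a_k:=\min\{w_{k-j},\kappa\rho(t_k)\}.
\end{equation}

\emph{Step 3: the doubling radii.} For $k\ge0$ let $R_k$ be the least $R\in[1,2]$ with $M_R\ge t_k$, and let $R_k=2$ if there is none. Put $r_k=R_{k+1}-R_k$. Then $R_0=1$, $R_k=2$ for large $k$, and $u\le t_k$ in $\bar B_{R_k}$. If $R_k<2$, then $u(x_k)=t_k$ for some $x_k\in\bar B_{R_k}$.

We call $k$ \emph{linear} if $\kappa\rho(t_k)>w_{k-j}$, and \emph{nonlinear} otherwise. If $r_k>0$, then $u\le2t_k$ in $B(x_k,r_k)$, and (P1) gives $w_{k-j}\ge\min\{r_k,\kappa\rho(t_k)\}$. Hence
\begin{equation}\label{types}
r_k\le a_k\quad\text{if $k$ is linear},\qquad\kappa\rho(t_k)=a_k\quad\text{if $k$ is nonlinear}.
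\end{equation}

\emph{Step 4: blocks of levels.} Set $s_0=M_{1/2}$ and $P_0=1/2$. For $l\ge1$ let $k_l$ be the least $k\ge0$ with $F(t_k)>2F(s_{l-1})$, and put $s_l=t_{k_l}$ and $P_l=R_{k_l}$. If there is no such $k$, put $k_l=\infty$ and $P_l=2$. We stop at the first index $l_*$ with $P_{l_*}=2$. The numbers $D_l=P_{l+1}-P_l$, $0\le l<l_*$, add up to $3/2$.

For $0\le k<k_1$ it follows from \eqref{extra} that $\rho(t_k)\ge1/\sqrt2$. These indices are therefore linear, and
\begin{equation}\label{first}
P_1-1\le\sum_{0\le k<k_1}a_k .
\end{equation}
We claim that for $1\le l<l_*$
\begin{equation}\label{block}
D_l\le\frac13D_{l-1}+C\sum_{k_l\le k<k_{l+1}}a_k .
\end{equation}
If the block $[k_l,k_{l+1})$ contains no nonlinear index with $r_k>0$, this follows from \eqref{types}. Otherwise let $k$ be the last such index and put $d=R_{k+1}-P_l>0$. By \eqref{types} it is enough to show that $d>D_{l-1}/3$ implies $d\le C\rho(t_k)$.

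Let $r=d/4\le1/4$, and let $\nu$ be the least integer with $\nu r>D_{l-1}$. Then $1\le\nu\le12$ and
\[
P_{l-1}+(\nu+2)r\le P_l+3r\le R_{k+1}.
\]
Since $F(s_l)>2F(s_{l-1})$, there are levels $s_{l-1}=\tau_0<\tau_1<\dots<\tau_\nu<s_l$ with $F(\tau_i)-F(\tau_{i-1})=F(s_l)/24$. Suppose that $t_{k+1}\le\kappa r\sqrt{F(s_l)/24}$. We have $u\le\tau_0$ in $B_{P_{l-1}}$, so (P2$'$) with $T=t_{k+1}$ gives successively
\[
u\le\tau_i\quad\text{in }B_{P_{l-1}+ir},\qquad i=1,\dots,\nu .
\]
The last of these balls contains $x_{k_l}$, where $u=s_l>\tau_\nu$. This is a contradiction. Hence $r\le Ct_{k+1}/\sqrt{F(s_l)}$. Since $k<k_{l+1}$, we have $F(t_k)\le2F(s_l)$, and so $d\le C\rho(t_k)$. This proves \eqref{block}.

Adding \eqref{first} and \eqref{block} and using \eqref{sum}, we arrive at
\[
1=(P_1-1)+\sum_{1\le l<l_*}D_l\le\frac13\cdot\frac32+C\eps .
\]
This is false when $\eps=\eps(\kappa)$ is small.
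\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm1} and \ref{thm2}}]
Let $R=r_0/8$ and $x\in\bar B_1$. By Corollary \ref{corP1} and Proposition \ref{propP2}, the pair $u(x+R\,\cdot)$, $R^2F$ satisfies the hypotheses of Proposition \ref{abstract}. Since $R\le1$, we get
\[
\int_{u(x)}^{u(y)}\frac{dt}{\sqrt{F(t)}+t}\le C\qquad\text{whenever }|y-x|\le R\text{ and }u(y)\ge u(x).
\]
A minimum point and a maximum point of $u$ in $\bar B_1$ can be joined by at most $2/R+1$ steps of length at most $R$ inside $\bar B_1$. The intervals belonging to the increasing steps cover $(m,M)$, and \eqref{harnack} follows.
\end{proof}

\section{Counterexamples}

It suffices to construct $A$ and a pair of barriers in the plane. For $n>2$ we add an identity block to $A$ and take the barriers independent of the remaining variables. We write $z=(x,y)=x+iy$.

We use two standard facts. First, let $f$ be continuous, and let $0\le\underline u\le w$ be Lipschitz in $\bar B_2$ with $L\underline u\ge f(\underline u)$ and $Lw\le f(w)$. Then \eqref{pde} has a solution with
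\begin{equation}\label{between}
\underline u\le u\le w\qquad\text{and}\qquad u-w\in W_0^{1,2}(B_2).
\end{equation}
Indeed, Schauder's fixed point theorem gives a solution of $Lu=f(\min\{\max\{u,\underline u\},w\})$ with these boundary values. Testing with $(u-w)_+$ and $(\underline u-u)_+$ gives the bounds.

Second, let $\Phi:\R^2\to\R^2$ be Lipschitz with $J=\det D\Phi>0$ almost everywhere. The rows of the cofactor matrix of $D\Phi$ are divergence free. Hence for $W\in C^2$ we have weakly
\begin{equation}\label{pullback}
L(W\circ\Phi)=J\,(\Delta W)\circ\Phi,\qquad\text{where }A=J\,(D\Phi)^{-1}(D\Phi)^{-T}.
\end{equation}
The eigenvalues of $A$ are the two ratios of the singular values of $D\Phi$. In both examples we make $J$ small on the set where $\Delta W$ is large.

In the first example the absorption is concentrated on a fine lattice of small discs, in the spirit of \cite{CM}. Around each disc we insert the radial stretching of Meyers \cite{Meyers}. The supersolution is then almost constant on each disc, so $f$ has to be large only on a very small set of levels.

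\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Put $\beta=4q$. Constants may depend on $q$ but not on $k$. Fix $b\in C_0^\infty(1,2)$ with $0\le b\le1$ and $b\not\equiv0$. For $k\ge1$ let $I_k=(2^{-k},2^{1-k})$ and $b_k(y)=2^{-k^2}b(2^ky)$. Define $\psi$ by $\psi''=\sum_kb_k$ and $\psi=0$ on $(-\infty,0]$, and let $t_k=\psi(2^{-k})$. Then
\begin{equation}\label{psi}
t_k\ge c\,2^{-k^2-4k}\qquad\text{and}\qquad0<\psi'(2^{-k})\le\psi'\le2^{-k^2}\quad\text{in }I_k .
\end{equation}

We work in one layer $\R\times I_k$ at a time. Let $\sigma=2^{-\ell k}$, where $\ell=\ell(q)\ge4$ will be chosen below. Let $\eta$ be a smooth $\Z^2$-periodic function with mean one, supported in the discs of radius $\sigma$ around the lattice points, with $0\le\eta\le C\sigma^{-2}$. Let $\xi$ be a periodic solution of $\Delta\xi=\eta-1$. In the layer we set
\[
W(z)=\psi(y)+\eps^2b_k(y)\,\xi(z/\eps),\qquad\text{so that}\qquad\Delta W=b_k(y)\,\eta(z/\eps)+O(\eps).
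\]
We choose $\eps=\eps_k$ smaller than the distance from $\supp b_k$ to $\partial I_k$, and so small that in the layer
\[
|W-\psi|\le\min\{t_k/2,\ \sigma\eps\psi'(2^{-k})\},\qquad|D(W-\psi)|\le2^{-k},\qquad\Delta W\le b_k\,\eta(z/\eps)+\frac{t_k}{2\beta}.
\]
Outside the layers we set $W=\psi(y)$.

Let $\mathcal P_k$ be the set of $p\in\eps\Z^2$ for which $B(p,\sigma\eps)$ meets $\R\times\supp b_k$. The discs $B(p,\eps/2)$, $p\in\mathcal P_k$, are disjoint and lie in the layer. In each of them we define
\[
\Phi(z)=p+\bigl(2|z-p|/\eps\bigr)^{\beta-1}(z-p).
\]
We do this for every $k$ and let $\Phi(z)=z$ elsewhere. Then $\Phi$ is a $\beta$-Lipschitz homeomorphism which preserves the layers, and the matrix $A$ in \eqref{pullback} has eigenvalues in $[1/\beta,\beta]$. Moreover $J\le\beta$ everywhere, and
\[
J\le\beta(2\sigma)^{2-2/\beta}\qquad\text{in }\Phi^{-1}(B(p,\sigma\eps)).
\]

For $p=(p_1,p_2)\in\mathcal P_k$, the values of $W$ in $B(p,\sigma\eps)$ lie in $\psi([p_2-2\sigma\eps,p_2+2\sigma\eps])$. Let $E_k$ be the union of these intervals. It is a compact subset of $(t_k,t_{k-1})$. Since $p_2$ takes at most $1/\eps$ values, \eqref{psi} gives $|E_k|\le4\sigma2^{-k^2}$. By \eqref{pullback}, the function $w=W\circ\Phi$ satisfies in the layer
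\[
Lw\le w+H_k\chi_{E_k}(w),\qquad H_k=C\,2^{-k^2}\sigma^{-2/\beta}.
\]
Choose a continuous $f_k$ with $0\le f_k\le H_k$ and $f_k=H_k$ on $E_k$, supported in a subset of $(t_k,t_{k-1})$ of measure at most $8\sigma2^{-k^2}$. Since $2q/\beta=1/2$, it follows from \eqref{psi} that
\[
\int_0^\infty f_k^q\,dt\le C\,2^{-(q+1)k^2}\sigma^{1/2}\le2^{-k}t_k^{q+1}
\]
for all $k\ge1$, provided $\ell$ is large. With $\ell$ fixed in this way we have $H_k\to0$.

Therefore $f(t)=t+\sum_kf_k(t)$ is continuous and $f(0)=0$. Moreover
\[
\int_0^t(f(s)-s)^q\,ds\le\sum_{t_k<t}2^{-k}t_k^{q+1}\le t^{q+1},
\]
so $f$ has the required properties. The function $w$ is Lipschitz, positive for $y>0$ and zero for $y\le0$. It satisfies $Lw\le f(w)$ for $y\neq0$, and also across $y=0$ because $Dw\to0$ uniformly as $y\to0$. The solution given by \eqref{between} with $\underline u=0$ vanishes for $y\le0$. Its boundary values are not identically zero.
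\end{proof}

In the second example a level line is bent into a snowflake of finite depth, so that the flux through it is spread over a great length. Operators adapted to Cantor sets and snowflakes were constructed for a different purpose by David and Mayboroda \cite{DM} and by Perstneva \cite{Per}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
For small $a>0$ let $G_a$ be the entire function with $G_a(0)=0$ and
\[
G_a'(z)=\frac{e^{ia\cos z}}{\mu_a},\qquad\mu_a=\frac1{2\pi}\int_0^{2\pi}e^{ia\cos x}dx=1-\frac{a^2}4+O(a^4).
\]
The number $\mu_a$ is real, $G_a(z)-z$ is $2\pi$-periodic, and
\begin{equation}\label{stretch}
\log|G_a'(z)|\ge\frac{a^2}5-2a|y|\qquad\text{for }|y|\le1 .
\end{equation}
Fix $\zeta\in C_0^\infty(-\frac34,\frac34)$ with $\zeta=1$ on $[-\frac12,\frac12]$, and put $g^a(z)=z+\zeta(y)(G_a(z)-z)$. Then $\|g^a-\mathrm{id}\|_{C^2}\le C_0a$ for an absolute constant $C_0\ge1$. For small $a$ the map $g^a$ is thus a diffeomorphism of the plane with $|D(g^a)^{-1}|\le2$.

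Let $\delta=1/(40C_0)$, $\ell_k=(\delta/2)^k$ and $a_k=c\,\omega(\ell_k)$, where $c>0$ is small. The sequence $a_k$ is nonincreasing, and $\sum a_k^2=\infty$ by the assumption on $\omega$. Define
\[
S_k=\{|y|<\delta^k\},\qquad g_k(z)=\delta^kg^{a_k}(\delta^{-k}z),\qquad\Psi_k=g_1\circ\dots\circ g_k,\qquad\Psi_0=\mathrm{id}.
\]
The map $g_k$ is the identity outside $\frac34S_k$, maps $S_k$ onto itself, and is conformal in $\frac12S_k$. By induction $\Psi_k$ is conformal in $\frac12S_k\supset2S_{k+1}$. For a large $N$ let $\Psi=\Psi_N$ and $\Phi=\Psi^{-1}$, and let $A$ be as in \eqref{pullback}. That is, $A\circ\Psi=D\Psi\,D\Psi^T/\det D\Psi$.

We first estimate $A$. Since $\Psi=\Psi_k$ outside $S_{k+1}$, we can write $A=I+\sum_{k=1}^NA_k$, where the $A_k$ are smooth and are supported in the disjoint sets $\Psi_k(S_k\setminus\frac12S_k)$. In $S_k$ we have
\[
A_k\circ\Psi_k=O\Bigl(\frac{Dg_k\,Dg_k^T}{\det Dg_k}-I\Bigr)O^T,
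\]
where $O(z)$ is the rotation by the angle $\arg\Psi_{k-1}'(g_k(z))$. As $\Psi_{k-1}$ is univalent in $2S_k$, Koebe's distortion theorem gives $|\Psi_{k-1}''/\Psi_{k-1}'|\le4\delta^{-k}$ in $S_k$. Hence $|DO|\le C\delta^{-k}$. Using also $|D\Psi_k^{-1}|\le2^k$, we obtain $|A_k|\le Ca_k$ and $|DA_k|\le Ca_k/\ell_k$, with $C$ an absolute constant. By the concavity of $\omega$,
\[
|A_k(z)-A_k(z')|\le Cc\,\omega(\ell_k)\min\{1,|z-z'|/\ell_k\}\le Cc\,\omega(|z-z'|).
\]
At most two terms contribute to $A(z)-A(z')$. So if $c$ is small, independently of $N$, then $A$ has the modulus of continuity $\omega$ and $|A-I|\le\eps$.

Next we estimate the Jacobian. Let $z$ be real, $z_N=z$ and $z_k=g_{k+1}\circ\dots\circ g_N(z)$. Then
\[
|\operatorname{Im}z_k|\le\sum_{l>k}C_0a_l\delta^l\le2C_0a_k\delta^{k+1}=\frac{a_k\delta^k}{20}.
\]
In particular $z_k\in\frac12S_k$, and \eqref{stretch} gives $\log|g_k'(z_k)|\ge a_k^2/10$. Therefore, on the real axis,
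\[
\det D\Psi\ge\exp\Bigl(\frac15\sum_{k=1}^Na_k^2\Bigr)\ge2\eps^{-2}
\]
when $N$ is large. Since $D\Psi$ is bounded and uniformly continuous, there is $h\in(0,1/4)$ such that $\det D\Psi\ge\eps^{-2}$ for $|y|\le h$. In other words $J\le\eps^2$ wherever $|\operatorname{Im}\Phi|\le h$.

Let $\psi$ be smooth and convex, with $\psi=0$ on $(-\infty,0]$, $\psi'>0$ on $(0,\infty)$ and $\psi'=1$ on $[h,\infty)$. Define $f$ by $f(\psi(y))=\eps^2\psi''(y)$. Then $f$ is continuous and nonnegative, and $F(\psi(y))=\eps^2\psi'(y)^2/2\le\eps^2$. By \eqref{pullback}, the function $w=\psi(\operatorname{Im}\Phi)$ satisfies
\[
Lw=J\,\psi''(\operatorname{Im}\Phi)\le f(w).
\]
For $|y|\ge1/4$ we have $A=I$ and $w=\psi(y)$. Hence $\underline u=\psi(y-1/2)$ satisfies $\underline u\le w$ and $L\underline u=\psi''(y-1/2)\ge f(\underline u)$. The solution given by \eqref{between} vanishes for $y\le-1/4$, so $m=0$. Finally $M\ge\psi(1/2)\ge1/2-h\ge1/4$.
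\end{proof}

\end{document}
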